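\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{times}

\title{On minimal graphs of uncountable Borel chromatic number.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\G}{\mathbb{G}_0}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{{\cal D}}
\newcommand{\C}{{\cal C}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\noindent{\Large\bf #1}\par\nobreak\bigskip}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\fin}{\hfill$\square$\par\bigskip}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\maketitle

\noindent{\footnotesize{\bf Abstract.} We show that every analytic quasi-order is isomorphic to a basis for an initial segment of the graphs of uncountable Borel chromatic number, ordered by Borel reducibility. It follows that the minimal graphs of uncountable Borel chromatic number cannot be classified: on a continuous family of them, bi-reducibility is a complete analytic equivalence relation. They cannot be listed either, since minimality is ${\bf\Pi}^1_2$-hard. We also give a recursively described graph for which ZFC does not decide whether there is a minimal graph below it. The same phenomena occur for the pairs of subsets of the plane that no potentially closed set separates.}

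\sect{1 Introduction.}

Our descriptive set theoretic notation is that of [K], and of [Mo] for the effective theory. A {\it graph} is an irreflexive symmetric relation on a Polish space, and $s(A):=A\cup A^{-1}$ is the symmetrization of a relation $A$. If $A$, $A'$ are relations on $X$, $X'$, then $u:X\rightarrow X'$ is a {\it homomorphism} if $A\subseteq(u\times u)^{-1}(A')$, and a {\it reduction} if equality holds. We write $A\leq_BA'$ (resp., $A\leq_cA'$) if there is a Borel (resp., continuous) reduction, and we use $\sqsubseteq_B$, $\sqsubseteq_c$ for injective reductions.

A {\it basis} for a quasi-ordered class is a subclass having an element below each element of the class. Up to equivalence, a basis contains all the minimal elements. There is an antichain basis exactly when every element is above a minimal one.\bigskip

\noindent$\bullet$ By [H-K-Lo], the relation $E_0$ of eventual equality on $2^\omega$ is by itself a $\sqsubseteq_c$-basis for the non-smooth Borel equivalence relations. For graphs there is a similar result, but with homomorphisms. Fix a recursive sequence of words $s_n\in2^n$ which is {\it dense}, in the sense that any binary word is extended by some $s_n$. Put
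$$\G:=\{(s_n0\gamma,s_n1\gamma)\mid n\in\omega,\ \gamma\in2^\omega\}.$$
The next statement is the directed form of the dichotomy in [K-S-T] (see Theorem 7 in [L1]).

\begin{thm}\label{kst} (Kechris, Solecki, Todor\v cevi\'c) For an analytic relation $A$ on a Polish space $X$, exactly one of the following holds:\smallskip

\noindent(a) $A$ has countable Borel chromatic number, i.e., there is a Borel homomorphism from $A$ into $(\omega,\neq)$.\smallskip

\noindent(b) There is a continuous homomorphism from $\G$ into $A$.\end{thm}

A Borel subset of $X\times Y$ is {\it potentially closed} if it becomes closed for some finer Polish topologies on $X$ and $Y$. Let $\Delta$ be the diagonal of $2^\omega$. Theorem 9 in [L1] is the following companion of Theorem \ref{kst}.

\begin{thm}\label{lec} (Lecomte) For disjoint analytic subsets $A,B$ of a product $X\times Y$ of Polish spaces, exactly one of the following holds:\smallskip

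\noindent(a) Some potentially closed set contains $A$ and misses $B$.\smallskip

\noindent(b) There are continuous maps $h,h'$ with $(h\times h')[\G]\subseteq A$ and $(h\times h')[\Delta]\subseteq B$.\end{thm}

\noindent$\bullet$ To get dichotomies with reductions, as in [H-K-Lo], one has to know the minimal objects. In the sequel, a graph is {\it minimal} if it is minimal among the analytic graphs of uncountable Borel chromatic number. Under acyclicity assumptions there are finite bases (see [L2]). Without them, two negative results are known.\smallskip

\noindent- Lecomte [L1] built a perfect antichain of minimal non-potentially closed sets. As noted in [L-Z], this essentially gives continuum many pairwise incomparable minimal graphs too.\smallskip

\noindent- Lecomte and Miller [L-M] proved that there is no antichain basis, either for the non-potentially closed sets or for the graphs of uncountable Borel chromatic number.\smallskip

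\noindent Neither result excludes a complete description of the minimal graphs, by real parameters as in [L1]. Nor do they tell us what a basis can look like. Our main theorem says that it can look like any analytic quasi-order.

\begin{thm}\label{main} Let $\leq_Q$ be an analytic quasi-order on $2^\omega$. There is a family $(\HH_x)_{x\in2^\omega}$ of $K_\sigma$ graphs on $2^\omega$ without odd cycles, continuous in the codes, such that $\G\subseteq\HH_x\subseteq E_0$ and the following hold.\smallskip

\noindent(1) If $y\leq_Qx$, then $\HH_y\sqsubseteq_c\HH_x$.\smallskip

\noindent(2) If there is a Borel homomorphism from $\HH_y$ into $\HH_x$, then $y\leq_Qx$.\smallskip

\noindent(3) For each graph $H\leq_B\HH_x$, exactly one of the following holds:\smallskip

(a) $H$ has countable Borel chromatic number.\smallskip

(b) There is $y\leq_Qx$ with $\HH_y\sqsubseteq_cH$.\end{thm}

Embeddings of all analytic quasi-orders into classes of graphs go back to Louveau and Rosendal [Lo-R], who use countable graphs. The point here is the dichotomy (3). It says that the copy of $\leq_Q$ is a basis for everything below it, so that minimal elements go to minimal graphs.\bigskip

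\noindent$\bullet$ Unless a quasi-order is specified, the next three corollaries hold for each of $\leq_B$, $\sqsubseteq_B$, $\leq_c$, $\sqsubseteq_c$. Let $\C(H)$ be the class of graphs of uncountable Borel chromatic number which are Borel reducible to $H$.

\begin{cor}\label{class} (a) For each analytic equivalence relation $E$ on $2^\omega$, there is a continuous family $(\HH_x)_{x\in2^\omega}$ of minimal graphs such that $\HH_x$ and $\HH_y$ are bi-reducible if and only if $x\,E\,y$.\smallskip

\noindent(b) There is a continuous family $(\HH_x)_{x\in2^\omega}$ of $K_\sigma$ graphs such that $\{x\mid\HH_x\mbox{ is minimal}\}$ is ${\bf\Pi}^1_2$-complete.\smallskip

\noindent(c) No ${\bf\Sigma}^1_2$ set of codes for $\leq_B$-minimal Borel graphs on $2^\omega$ represents all of these graphs up to Borel bi-reducibility.\end{cor}

In particular, neither reals, nor countable structures, nor orbits of Polish group actions provide Borel complete invariants for the minimal graphs. Even the existence of a minimal graph below a given one can depend on the axioms.

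\begin{cor}\label{indep} There is a locally countable ${\it\Sigma}^0_2$ graph $\HH$ on $2^\omega$, given by an explicit recursive code, for which ZFC proves the following.\smallskip

\noindent(a) If every real is constructible, then $\C(\HH)$ has no minimal element.\smallskip

\noindent(b) Otherwise, $\C(\HH)$ has a nonempty antichain basis.\end{cor}

\begin{cor}\label{size} There are locally countable $K_\sigma$ graphs $\HH$, $\HH'$ such that the least size of a basis is $\aleph_1$ for $\C(\HH)$, and is the dominating number $\mathfrak d$ for $\C(\HH')$.\end{cor}

\noindent$\bullet$ The construction also applies in the setting of Theorem \ref{lec}. A pair $(A,B)$ of disjoint analytic sets is {\it inseparable} if Theorem \ref{lec}.(a) fails. We write $(A,B)\leq^r_B(A',B')$ if there are Borel maps $u,v$ with $A=(u\times v)^{-1}(A')$ and $B=(u\times v)^{-1}(B')$. We use $\sqsubseteq^r_c$ when $u,v$ are continuous and injective. The graph $\HH_x$ will be the symmetrization of an oriented graph $\A_x$.

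\begin{thm}\label{pairs} The pairs $(\A_x,\Delta)$ are inseparable, and
$$y\leq_Qx~\Leftrightarrow~(\A_y,\Delta)\sqsubseteq^r_c(\A_x,\Delta)~\Leftrightarrow~(\A_y,\Delta)\leq^r_B(\A_x,\Delta).$$
If $(A,B)\leq^r_B(\A_x,\Delta)$ is inseparable, then $(\A_y,\Delta)\sqsubseteq^r_c(A,B)$ for some $y\leq_Qx$.\end{thm}

\noindent{\bf Remarks.} (a) For graphs, the two negative results recalled above are the cases of Theorem \ref{main} where $\leq_Q$ is equality, and where $\leq_Q$ has no minimal element.\medskip

\noindent(b) Theorem \ref{pairs} concerns pairs. We do not obtain its analogue for single non-potentially closed sets, i.e., when $B$ is the complement of $A$. We come back to this at the end of Section 5.\bigskip

\noindent$\bullet$ The plan is the following.\smallskip

\noindent- Section 2 defines the graphs.\smallskip

\noindent- Section 3 shows that their definition is preserved by certain substitutions, and that any Borel homomorphism restricts to such a substitution.\smallskip

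\noindent- Section 4 contains the proofs of Theorems \ref{main} and \ref{pairs}.\smallskip

\noindent- Section 5 contains the proofs of the corollaries.

\sect{2 The graphs associated with an analytic quasi-order.}

Here is the idea. Each edge of $\A_x$ has a label, which assigns a binary word to each finite set of integers. On the edges of $\G$ these words are initial segments of $x$. A new edge is obtained from an old one by flipping some lower coordinates too. These coordinates form a command, which reads a word from a label, makes one step down in $\leq_Q$, and writes the result further to the right. Commands can be assembled inside any copy of $\G$, and this gives (1) and (3) in Theorem \ref{main}. The move to the right bounds both the number of steps and their witnesses, and this gives (2). Coordinatewise bounds on witnesses are also behind the complete quasi-order $\leq_{\max}$ of [Lo-R].\bigskip

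\noindent{\bf Notation.} We identify an integer $n$ with $\{0,\ldots,n-1\}$. We write $t\prec t'$ if $t$ is an initial segment of $t'$, possibly equal to it. For sets of integers, $C<D$ means that $\max C<\min D$.\bigskip

\noindent$\bullet$ Fix a tree $S$ on $2\times2\times\omega$ such that
$$y\leq_Qx~\Leftrightarrow~\exists w\in\omega^\omega~\forall j\in\omega~~(x|j,y|j,w|j)\in S.$$
We may assume that $S$ contains all the triples $(v,v,0^{|v|})$, because $\leq_Q$ is reflexive and a branch of a union of two trees is a branch of one of them.

We code the triples $(v,v',w)\in\bigcup_j2^j\times2^j\times\omega^j$ by distinct even integers $c(v,v',w)$, with recursive coding and decoding, in such a way that $c(v,v',w)>k+w(k)$ for each $k<|w|$. In particular, $c(v,v',w)\geq|v|$.\bigskip

\noindent$\bullet$ We put $\sigma_n:=s_n0$. If $l<m$ and $\sigma_l\not\prec\sigma_m$, then
$$d(l,m):=\min\{i\leq l\mid\sigma_l(i)\neq\sigma_m(i)\}.$$
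If $\sigma_l\prec\sigma_m$, then $d(l,m)$ is undefined.\bigskip

\noindent$\bullet$ A finite set $D\subseteq\omega$ is {\it admissible} if $|D|$ is odd and $\sigma_{\max D}$ vanishes on $D$. In this case we set
$$\mbox{Gr}(D):=\big\{(\alpha,\beta)\in2^\omega\times2^\omega\mid\sigma_{\max D}\prec\alpha\mbox{ and }\{i\mid\alpha(i)\neq\beta(i)\}=D\big\}.$$
Thus $\G=\bigcup_n\mbox{Gr}(\{n\})$.

\begin{defi} Let $D\subseteq\omega$ be finite and nonempty, and $m:=\max D$. The {\rm cuts} of $D$ are the final segments $D^0\subsetneq D^1\subsetneq\ldots$ of $D$ defined as follows. First, $D^0:=\{m\}$. If $D^k\neq D$, and if $p:=d\big(\max(D\setminus D^k),m\big)$ is defined and belongs to $D$, then $D^{k+1}:=\{i\in D\mid i\geq p\}$. Otherwise the sequence stops.\smallskip

We say that $D$ {\rm parses} if $D$ is one of its cuts. If moreover $|D|>1$, then $D^-$ is the preceding cut, and $D\setminus D^-$ is the {\rm last piece} of $D$.\end{defi}

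If a final segment $D'$ of $D$ parses, then the cuts of $D'$ are the first cuts of $D$, by induction on $k$. In particular, $D'$ is a cut of $D$.

\begin{defi} Let $C\subseteq\omega$ be finite and nonempty, and $l:=\max C$. Let
$$C_0>C_1>\ldots>C_{r+1}$$
be the maximal intervals of $(C,<)$ on which $\sigma_l$ is constant. We say that $C$ is a {\rm command} if\smallskip

\noindent(a) $r=c(v,v',w)$ for some $(v,v',w)\in S$ (so that $r\geq0$),\smallskip

\noindent(b) $\rho_k:=d(\max C_{k+2},l)$ is defined for each $k<r$, and $\rho_0<\ldots<\rho_{r-1}<\min C$.\smallskip

\noindent We then call $(v,v',w)$ the {\rm instruction}, $C_1$ the {\rm source}, and the $\rho_k$'s the {\rm pointers} of $C$.\end{defi}

\begin{defi}\label{valid} Let $x\in2^\omega$. By induction on $|D|$, we define a family $\D_x$ of admissible sets $D$ and, for $D\in\D_x$ and $F=\{f_0<\ldots<f_{n-1}\}\subseteq\omega$, a word $\lambda^x_D(F)\in2^n$.\smallskip

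\noindent(a) If $|D|=1$, then $D\in\D_x$ and $\lambda^x_D(F):=x|n$.\smallskip

\noindent(b) If $|D|>1$, then $D\in\D_x$ exactly when the following hold:\smallskip

(i) $D$ is admissible, $D$ parses, and $D^-\in\D_x$.\smallskip

(ii) The last piece of $D$ is a command, say with instruction $(v,v',w)$ of length $j$, source $C_1$ and pointers $\rho_k$.\smallskip

(iii) $C_1\in\D_x$ and $\lambda^x_{C_1}(\{\rho_k\mid k<j\})=v$.\smallskip

\noindent In this case we put
$$\lambda^x_D(F):=\left\{\begin{array}{ll}v'|n&\mbox{if }n\leq j\mbox{ and }f_k>\rho_{k+w(k)}\mbox{ for each }k<n,\\[1mm]\lambda^x_{C_1}(F)&\mbox{otherwise.}\end{array}\right.$$
Finally, $\A_x:=\bigcup_{D\in\D_x}\mbox{\rm Gr}(D)$ and $\HH_x:=s(\A_x)$.\end{defi}

The family $\D_x$ is recursive in $(x,S)$, uniformly. So $\HH_x$ is $K_\sigma$, with a code depending continuously on $x$. Note that $\G\subseteq\A_x\subseteq E_0\setminus\Delta$. Each edge flips an odd number of coordinates, so $\HH_x$ has no odd cycle.

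\begin{lem}\label{chain} Let $D\in\D_x$, $n\geq1$ and $F=\{f_0<\ldots<f_{n-1}\}$. Then there are $q\leq f_0$, words $v_0,\ldots,v_q\in2^n$ and $w_1,\ldots,w_q\in\omega^n$ such that $v_0=x|n$, $v_q=\lambda^x_D(F)$, and
$$(v_{p-1},v_p,w_p)\in S,\qquad w_p(k)<f_k\qquad(1\leq p\leq q,\ k<n).$$\end{lem}

\pf We use induction on $|D|$. If $|D|=1$, then $q=0$ works. If $\lambda^x_D(F)$ is given by the second clause in Definition \ref{valid}.(b), then we apply the induction hypothesis to $C_1$ and $F$.

Assume that it is given by the first clause. As the pointers increase,
$$f_k>\rho_{k+w(k)}\geq\max\big(\rho_k,w(k)\big)\qquad(k<n).$$
The induction hypothesis for $C_1$ and $\{\rho_k\mid k<j\}$ gives a chain from $x|j$ to $v$, with at most $\rho_0<f_0$ steps, and with $w_p(k)<\rho_k$. We truncate its words to length $n$, and we add the step $(v|n,v'|n,w|n)$.\fin

The density of $(s_n)$ provides commands with any prescribed instruction.

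\begin{lem}\label{exist} Let $(v,v',w)\in S$, $r:=c(v,v',w)$, $t\in2^{<\omega}$ with $|t|\geq r$, and $I\subseteq\omega$ infinite. Then there is an admissible set $E$ such that, with $m:=\max E$,\smallskip

\noindent(a) $t\prec s_m$ and $\min E\geq|t|$,\smallskip

\noindent(b) $E$ parses and $E^-=\{m\}$,\smallskip

\noindent(c) $E\setminus\{m\}$ is a command with instruction $(v,v',w)$, pointers $0,\ldots,r-1$, and source $\{i\}$ for some $i\in I$.\end{lem}

\pf We choose $|t|\leq e_{r-1}<\ldots<e_0<i$, in this order, such that $s_{e_k}$ extends $(t|k)^\frown\big(1-t(k)\big)$ for each $k<r$, and $i\in I$. Let $z\in2^{i+1}$ be the extension of $t$ whose ones beyond $t$ are at $i$ and at the $e_k$'s with $k$ odd. We then choose $l$ with $z\prec s_l$, and $m$ with $t0^{l+1-|t|}\prec s_m$. Thus $i<l<m$. We put
$$C:=\{e_{r-1},\ldots,e_0,i,l\},\qquad E:=C\cup\{m\}.$$
The size $r+3$ of $E$ is odd and $\sigma_m$ vanishes on $E$. So $E$ is admissible, and (a) holds.

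The values of $\sigma_l$ at $l,i,e_0,e_1,\ldots$ are $0,1,0,1,\ldots$ Moreover, $d(e_k,l)=k$ since $t\prec\sigma_l$. This gives (c). As $r$ is even, $\sigma_l(\min C)=1$, and this is the first one of $\sigma_l$ beyond $t$. Thus $d(l,m)=\min C$, which gives (b).\fin

\sect{3 Block maps.}

\begin{defi} A {\rm block map} is a map $\varphi:2^\omega\rightarrow2^\omega$ of the form
$$\varphi(\alpha)=u_0^{\alpha(0)}u_1^{\alpha(1)}u_2^{\alpha(2)}\ldots,$$
where $u^0_n,u^1_n$ are distinct binary words of the same length. It is an {\rm $x$-map} if it is a homomorphism from $\G$ into $\A_x$.\end{defi}

Substitutions of this kind are a usual tool in the study of $\G$ (see [L-M] and [L2]). They are continuous and injective, and they are closed under composition.\bigskip

\noindent{\bf Notation.} We define $\varphi(t)$ for $t\in2^{<\omega}$ by the same formula. The $n$-th {\it block} $B_n$ of $\varphi$ is the set of coordinates of $\varphi(\alpha)$ which change when $\alpha(n)$ changes. We put
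$$\mu(n):=\min B_n,\qquad\nu(n):=\max B_n,\qquad D^*:=\bigcup_{n\in D}B_n.$$
Note that $B_0<B_1<\ldots$ If $\alpha,\beta$ differ exactly on $D$, then $\varphi(\alpha),\varphi(\beta)$ differ exactly on $D^*$. So $\varphi$ is an $x$-map if and only if $B_n\in\D_x$ and $\sigma_{\nu(n)}\prec\varphi(\sigma_n)$ for each $n$.

\begin{lem}\label{struct} Let $\varphi$ be an $x$-map, and $C,D\subseteq\omega$ be finite and nonempty.\smallskip

\noindent(a) $D$ is admissible if and only if $D^*$ is. In this case, $\mbox{\rm Gr}(D)=(\varphi\times\varphi)^{-1}\big(\mbox{\rm Gr}(D^*)\big)$.\smallskip

\noindent(b) Assume that $|D|>1$. Then $D$ parses if and only if $D^*$ does. In this case, $(D^*)^-=(D^-)^*$.\smallskip

\noindent(c) $C$ is a command if and only if $C^*$ is. In this case they have the same instruction. If $C$ has source $C_1$ and pointers $\rho_k$, then $C^*$ has source $C_1^*$ and pointers $\mu(\rho_k)$.\end{lem}

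\pf As $B_i$ is admissible, $\varphi(\sigma_i)$ vanishes on $B_i$. Hence $\varphi(\alpha)$ is constant on $B_i$ with value $\alpha(i)$, for each $\alpha$. The word $\sigma_{\nu(n)}$ is an initial segment of $\varphi(\sigma_n)$ whose domain contains $B_0,\ldots,B_n$. This has three consequences:\smallskip

(F1) If $i\leq n$, then $\sigma_{\nu(n)}$ is constant on $B_i$ with value $\sigma_n(i)$.\smallskip

(F2) $\sigma_{\nu(n)}\prec\varphi(\alpha)$ if and only if $\sigma_n\prec\alpha$.\smallskip

(F3) If $l<m$, then $d\big(\nu(l),\nu(m)\big)=\mu\big(d(l,m)\big)$, each side being defined when the other is.\smallskip

\noindent For (F3), note that $\sigma_{\nu(l)}$ and $\sigma_{\nu(m)}$ differ exactly on the union of the $B_i$'s with $i\leq l$ and $\sigma_l(i)\neq\sigma_m(i)$.\medskip

\noindent(a) The blocks have odd size, so $|D|$ and $|D^*|$ have the same parity. We conclude with (F1) and (F2) for $n=\max D$.\medskip

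\noindent(b) Let $m:=\max D$. The final segment $\{m\}^*=B_m$ of $D^*$ is in $\D_x$. So it parses, and it is a cut of $D^*$.

Assume that $K\neq D$ is a cut of $D$ and that $K^*$ is a cut of $D^*$. If $l:=\max(D\setminus K)$, then $\nu(l)=\max(D^*\setminus K^*)$. By (F3), $d(l,m)$ is defined and in $D$ exactly when $d\big(\nu(l),\nu(m)\big)$ is defined and in $D^*$. So $K$ is followed by a cut $K'$ exactly when $K^*$ is followed by a cut, and the latter is then $(K')^*$. Thus the cuts of $D^*$ from $B_m$ on are the sets $K^*$, where $K$ is a cut of $D$.\medskip

\noindent(c) Let $l:=\max C$. By (F1), the maximal intervals of $C^*$ on which $\sigma_{\nu(l)}$ is constant are $C_0^*,\ldots,C_{r+1}^*$. It remains to apply (F3), since $\max C_k^*=\nu(\max C_k)$, $\min C^*=\mu(\min C)$, and $\mu$ is strictly increasing.\fin

So the pullback of $\A_x$ by an $x$-map depends only on the labels of the blocks.

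\begin{lem}\label{transfer} Let $\varphi$ be an $x$-map and $y\in2^\omega$. Assume that $\lambda^x_{B_n}(\mu[F])\prec y$ for each $n$ and each $F\subseteq n$. Then $\A_y=(\varphi\times\varphi)^{-1}(\A_x)$.\end{lem}

\pf By Lemma \ref{struct}.(a), it suffices to see that $D\in\D_y\Leftrightarrow D^*\in\D_x$, for $D$ finite and nonempty. We prove this by induction on $|D|$, together with the equality
$$\lambda^y_D(F)=\lambda^x_{D^*}(\mu[F])\qquad(D\in\D_y,\ F\subseteq\min D).$$
For $|D|=1$ this is our assumption.

Let $|D|>1$. By Lemma \ref{struct} and the induction hypothesis for $D^-$, conditions (i) and (ii) in Definition \ref{valid} hold for $(D,y)$ if and only if they hold for $(D^*,x)$. Assume that they do. The pointers $\rho_k$ of the last piece of $D$ are less than $\min D\leq\min C_1$. So the induction hypothesis for $C_1$ shows that (iii) holds for $(D,y)$ if and only if it holds for $(D^*,x)$.

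Finally, let $F\subseteq\min D$. As $\mu$ is strictly increasing, the same clause defines $\lambda^y_D(F)$ and $\lambda^x_{D^*}(\mu[F])$. The values agree in the first clause because the instructions are the same, and in the second one by the induction hypothesis for $C_1$.\fin

We say that a block map $\iota$ is {\it elementary} if it is a homomorphism from $\G$ into $\G$. Such a map is a $y$-map whose blocks are singletons. So Lemma \ref{transfer} gives
$$\A_y=(\iota\times\iota)^{-1}(\A_y)\qquad\mbox{for each }y\in2^\omega.\leqno{(*)}$$

The commands of Lemma \ref{exist} allow us to read and to write labels in the range of any $x$-map.

\begin{lem}\label{rw} Let $\varphi$ be an $x$-map, and $E$, $i$ be given by Lemma \ref{exist} for an instruction $(v,v',w)$ of length $j$. Then
$$E^*\in\D_x~\Leftrightarrow~\lambda^x_{B_i}(\mu[j])=v.$$
If this holds, then $\lambda^x_{E^*}(\mu[F])=v'|n$ whenever $F=\{f_0<\ldots<f_{n-1}\}$, $n\leq j$, and $f_k>k+w(k)$ for each $k<n$.\end{lem}

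\pf By Lemma \ref{struct}, $E^*$ is admissible and parses, and $(E^*)^-=B_{\max E}\in\D_x$. The last piece of $E^*$ is a command with instruction $(v,v',w)$, source $B_i\in\D_x$ and pointers $\mu(k)$. Both assertions now follow from Definition \ref{valid}.\fin

A Baire category argument brings us from Borel maps to block maps.

\begin{lem}\label{align} Let $f:2^\omega\rightarrow2^\omega$ be a Borel homomorphism from $\G$ into $E_0\setminus\Delta$. Then there is an elementary block map $\iota$ such that $f\circ\iota$ is a block map.\end{lem}

\pf Let $(O_n)$ be a sequence of dense open sets such that $f$ is continuous on $K:=\bigcap_nO_n$. We construct the words $a^\varepsilon_n$ defining $\iota$, the words $u^\varepsilon_n$ defining a block map $\varphi$, and Borel maps $g_n:2^\omega\rightarrow2^\omega$ such that\smallskip

(1) for $t\in2^n$, $f\big(\iota(t)\gamma\big)=\varphi(t)g_n(\gamma)$ for comeager many $\gamma$,\smallskip

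(2) for $t\in2^{n+1}$, $N_{\iota(t)}\subseteq O_n$.\smallskip

\noindent We start with $g_0:=f$. Assume that $g_n$ and the words of index less than $n$ have been chosen. By density there are $k$ and a word $b$ with $\iota(s_n)b=s_k$. By (1) for $t=s_n$, the sequences $g_n(b0\gamma)$ and $g_n(b1\gamma)$ are distinct and eventually equal, for comeager many $\gamma$. So there are distinct words $u^0_n,u^1_n$ of the same length for which the Borel set
$$\{\gamma\mid\exists\delta\in2^\omega~\forall\varepsilon\in2~~g_n(b\varepsilon\gamma)=u^\varepsilon_n\delta\}$$
is comeager in some $N_{b'}$. We lengthen $b'$ so that $N_{\iota(t)b\varepsilon b'}\subseteq O_n$ for all $t\in2^n$ and $\varepsilon\in2$. We put $a^\varepsilon_n:=b\varepsilon b'$, and we obtain $g_{n+1}(\gamma)$ by deleting the first $|u^0_n|$ digits of $g_n(b0b'\gamma)$. Then (1) and (2) hold.

The map $\iota$ is elementary since $\iota(s_n\varepsilon)=s_k\varepsilon b'$. By (1) and continuity, $\varphi(t)\prec f(\beta)$ for each $\beta\in K\cap N_{\iota(t)}$. By (2), $\iota$ takes values in $K$. Thus $f\circ\iota=\varphi$.\fin

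\sect{4 The dichotomies.}

One construction gives all the embeddings that we need.

\begin{prop}\label{embed} Let $\varphi$ be an $x$-map, $y\in2^\omega$ and $w\in\omega^\omega$. Assume that, for each $n$, there is $(v,v',w')\in S$, of some length $j\geq n$, such that\smallskip

\noindent(a) $v'|n=y|n$ and $w'|n=w|n$,\smallskip

\noindent(b) the set $I:=\{i\mid\lambda^x_{B_i}(\mu[j])=v\}$ is infinite.\smallskip

\noindent Then there is a block map $\psi$ such that $\varphi\circ\psi$ is a reduction from $\A_y$ to $\A_x$.\end{prop}

\pf We choose the words $a^\varepsilon_n$ defining $\psi$ by induction on $n$. At stage $n$, the word $\psi(s_n)$ is known. Take $(v,v',w')$ and $I$ as in the statement. Let $t$ be an extension of $\psi(s_n)$ with $|t|\geq c(v,v',w')$ and $|t|>n+w(n)$. Lemma \ref{exist}, applied to $(v,v',w')$, $t$ and $I$, gives a set $E_n$. We define $a^0_n$ by
$$\psi(s_n)a^0_n=\sigma_{\max E_n}.$$
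We define $a^1_n$ by asking that $\psi(s_n)a^1_n$ differ from this word exactly on $E_n$, which is possible since $\min E_n\geq|t|$.

The blocks of $\psi$ are the $E_n$'s, and $\psi\times\psi$ sends $\mbox{Gr}(\{n\})$ into $\mbox{Gr}(E_n)$. By Lemma \ref{rw}, $E_n^*\in\D_x$. By Lemma \ref{struct}.(a), $\varphi\circ\psi$ is therefore an $x$-map. Its $n$-th block is $E_n^*$, with minimum $\mu\big(\mu'(n)\big)$, where $\mu'(n):=\min E_n>n+w(n)$.

Now let $F=\{f_0<f_1<\ldots\}\subseteq n$, and let $(v,v',w')$ be the triple used at stage $n$. Then $|F|\leq n\leq j$ and, for $k<|F|$,
$$\mu'(f_k)\geq\mu'(k)>k+w(k)=k+w'(k).$$
By Lemma \ref{rw}, $\lambda^x_{E^*_n}\big(\mu[\mu'[F]]\big)$ is an initial segment of $v'|n=y|n$. So Lemma \ref{transfer} applies to $\varphi\circ\psi$.\fin

\begin{cor}\label{inside} Let $f$ be a Borel homomorphism from $\G$ into $\A_x$. Then there are $y\in2^\omega$ and a continuous map $g:2^\omega\rightarrow2^\omega$ such that $f\circ g$ is an injective reduction from $\A_y$ to $\A_x$.\end{cor}

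\pf Lemma \ref{align} gives an elementary $\iota$ such that $\varphi:=f\circ\iota$ is a block map, and hence an $x$-map. For each $j$, choose $v_j\in2^j$ such that $\lambda^x_{B_i}(\mu[j])=v_j$ for infinitely many $i$. By compactness, there is $y$ such that each $y|n$ is an initial segment of some $v_j$. We apply Proposition \ref{embed} with $w:=0^\infty$ and the triples $(v_j,v_j,0^j)$, and we put $g:=\iota\circ\psi$.\fin

\noindent{\bf Proof of Theorem \ref{main}.} (1) Let $w$ be such that $(x|n,y|n,w|n)\in S$ for each $n$. The identity is an $x$-map whose blocks are singletons. So Proposition \ref{embed} applies with these triples. It gives $\A_y\sqsubseteq_c\A_x$, and therefore $\HH_y\sqsubseteq_c\HH_x$.\bigskip

\noindent(2) Let $f$ be a Borel homomorphism from $\HH_y$ into $\HH_x$. By Lemma \ref{align} and $(*)$, we may assume that $f$ is a block map. We first deal with the orientation of the edges. Put
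$$M:=\{\max E\mid E\in\D_y\mbox{ and }|E|>1\}.$$

\noindent{\bf Claim.} {\it If $m\in M$, then $f\times f$ sends $\mbox{\rm Gr}(\{m\})$ into $\A_x$.}\medskip

Let $(\alpha,\beta)\in\mbox{Gr}(\{m\})$. Take $E\in\D_y$ with $|E|>1$ and $\max E=m$, and $\beta'$ with $(\alpha,\beta')\in\mbox{Gr}(E)$. Let $p$ be the maximum of the $m$-th block of $f$. Then $p$ is the last coordinate at which $f(\alpha)$ differs from $f(\beta)$, and also the last one at which it differs from $f(\beta')$. Suppose that $\big(f(\beta),f(\alpha)\big)\in\A_x$. Then $f(\alpha)(p)=1$, which forces $\big(f(\beta'),f(\alpha)\big)\in\A_x$. So both $f(\beta)$ and $f(\beta')$ extend $\sigma_p$. But $\beta,\beta'$ differ below $m$, so $f(\beta),f(\beta')$ differ below $p$. This is absurd.\hfill$\diamond$\bigskip

\noindent$\bullet$ Lemma \ref{rw}, applied to the identity, shows that a set given by Lemma \ref{exist} for the instruction $(y|j,y|j,0^j)$ is in $\D_y$. In particular, $(s_m)_{m\in M}$ is dense. So we can inductively choose words $b_n$ such that the block map $\iota$ defined by the words $b_n0$, $b_n1$ satisfies $\iota(s_n)b_n\in\{s_m\mid m\in M\}$ for each $n$. This map is elementary. By the Claim, $\varphi:=f\circ\iota$ is an $x$-map. By $(*)$, it is still a homomorphism from $\HH_y$ into $\HH_x$. The symbols $B_n$, $\mu$ and $^*$ now refer to $\varphi$.\bigskip

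\noindent$\bullet$ Fix $j\geq1$, and let $E$, $i$ be given by Lemma \ref{exist} for $(y|j,y|j,0^j)$. As $E\in\D_y$, the map $\varphi\times\varphi$ sends any pair of $\mbox{Gr}(E)$ to an edge of $\HH_x$. The ends of this edge differ exactly on $E^*$, so $E^*\in\D_x$. Lemma \ref{rw} gives
$$\lambda^x_{B_i}(\mu[j])=y|j.$$
By Lemma \ref{chain}, there is a chain in $S$ from $x|j$ to $y|j$, with $q_j\leq\mu(0)$ steps, whose witnesses satisfy $w_p(k)<\mu(k)$.

These bounds do not depend on $j$. Let $q$ be equal to $q_j$ for infinitely many $j$. The chains with $q$ steps and these properties, for all lengths $j$, form an infinite finitely branching tree. By K\"onig's lemma it has a branch, which gives
$$y=x_q\leq_Qx_{q-1}\leq_Q\ldots\leq_Qx_0=x.$$

\noindent(3) As $\G\subseteq\HH_y$, Theorem \ref{kst} shows that (a) and (b) are incompatible. Assume that (a) fails. Let $u$ be a Borel reduction from $H$ to $\HH_x$, and $A:=(u\times u)^{-1}(\A_x)$, so that $H=s(A)$. Theorem \ref{kst} gives a continuous homomorphism $h$ from $\G$ into $A$. Corollary \ref{inside}, applied to $u\circ h$, gives $y$ and $g$. The map $h\circ g$ is continuous and injective, and it reduces $\A_y$ to $A$. Thus $\HH_y\sqsubseteq_cH\leq_B\HH_x$, and $y\leq_Qx$ by (2).\fin

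\noindent{\bf Proof of Theorem \ref{pairs}.} The pair $(\A_x,\Delta)$ is inseparable by Theorem \ref{lec}, since $\G\subseteq\A_x$. If $y\leq_Qx$, then the injective reduction from $\A_y$ to $\A_x$ found above also reduces $\Delta$ to $\Delta$. Conversely, if $u,v$ witness that $(\A_y,\Delta)\leq^r_B(\A_x,\Delta)$, then $u=v$ because $(u\times v)[\Delta]\subseteq\Delta$. So $y\leq_Qx$, by Theorem \ref{main}.(2).

Now let $u,v$ witness that $(A,B)\leq^r_B(\A_x,\Delta)$, where $(A,B)$ is inseparable. Theorem \ref{lec} gives $h$ and $h'$. As $(h\times h')[\Delta]\subseteq B$, the maps $u\circ h$ and $v\circ h'$ coincide. Their common value $f$ is a Borel homomorphism from $\G$ into $\A_x$. Let $y,g$ be given by Corollary \ref{inside}. The maps $h\circ g$ and $h'\circ g$ are continuous and injective. Their product pulls $A$ back to $\A_y$, and it pulls $B$ back to $\Delta$ since $f\circ g$ is injective. Finally, $y\leq_Qx$ by the first part.\fin

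\sect{5 Minimal graphs and bases.}

We fix one of $\leq_B$, $\sqsubseteq_B$, $\leq_c$, $\sqsubseteq_c$, and call it $\leq$. By Theorem \ref{main}, $\HH_y\leq\HH_x$ is equivalent to $y\leq_Qx$. We put $Q_x:=\{y\mid y\leq_Qx\}$.

\begin{lem}\label{dict} (a) $\HH_x$ is minimal if and only if $x$ is $\leq_Q$-minimal.\smallskip

\noindent(b) Any minimal element of $\C(\HH_x)$ is equivalent to $\HH_y$ for some $\leq_Q$-minimal $y\in Q_x$.\smallskip

\noindent(c) If $Y$ is a basis for $Q_x$, then $\{\HH_y\mid y\in Y\}$ is a basis for $\C(\HH_x)$. The least size of a basis is the same for $Q_x$ and for $\C(\HH_x)$.\end{lem}

\pf (a) Let $x$ be minimal, and $H\leq\HH_x$ have uncountable Borel chromatic number. Theorem \ref{main}.(3) gives $y\leq_Qx$ with $\HH_y\sqsubseteq_cH$. Then $x\leq_Qy$, so $\HH_x\sqsubseteq_cH$. Conversely, if $\HH_x$ is minimal and $y\leq_Qx$, then $\HH_x\leq\HH_y$ and $x\leq_Qy$.\medskip

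\noindent(b) A minimal $H\in\C(\HH_x)$ is above some $\HH_y$ with $y\in Q_x$, and is thus equivalent to it. We apply (a).\medskip

\noindent(c) The first assertion follows from (1) and (3) in Theorem \ref{main}. Conversely, let $\cal B$ be a basis for $\C(\HH_x)$. For $H\in\cal B$, choose $y_H\in Q_x$ with $\HH_{y_H}\sqsubseteq_cH$. If $z\in Q_x$, then $H\leq\HH_z$ for some $H\in\cal B$, and then $y_H\leq_Qz$. So the $y_H$'s form a basis for $Q_x$.\fin

It remains to choose suitable quasi-orders.

\begin{lem}\label{pi12} Let $P\subseteq2^\omega$ be ${\bf\Pi}^1_2$. There is an analytic quasi-order $\leq_Q$ on $2^\omega$, having $0^\infty$ as a greatest element, such that\smallskip

\noindent(a) $P$ is a continuous pre-image of the set of $\leq_Q$-minimal elements,\smallskip

\noindent(b) if $P$ is empty, then there is no $\leq_Q$-minimal element,\smallskip

\noindent(c) if $P$ is not empty, then every element is above a $\leq_Q$-minimal one.\smallskip

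\noindent If $P$ is ${\it\Pi}^1_2$, then $\leq_Q$ can be taken to be ${\it\Sigma}^1_1$.\end{lem}

\pf Let $R$ be analytic (resp., ${\it\Sigma}^1_1$) with $a\in P\Leftrightarrow\forall b\in2^\omega~R(a,b)$. We identify $2^\omega$ with the set of sequences $p=(a_0,b_0,\ldots,a_{k-1},b_{k-1})$ of elements of $2^\omega$. Here $0^\infty$ is the empty sequence, and $0^k1\gamma$ is the sequence of length $2k+2$ whose terms are interleaved in $\gamma$.

The {\it stem} of $p$ is $(a_0,b_0,\ldots,a_i)$ if $i$ is least with $R(a_i,b_i)$, and it is $p$ if there is no such $i$. We put
$$q\leq_Qp~\Leftrightarrow~q\mbox{ extends the stem of }p.$$
Equivalently, $q$ extends $p$, or extends $(a_0,b_0,\ldots,a_i)$ for some $i$ with $R(a_i,b_i)$. So $\leq_Q$ is analytic (resp., ${\it\Sigma}^1_1$). It is reflexive. It is transitive, because the stem of $q$ extends that of $p$ when $q\leq_Qp$.

Assume that the stem of $p$ is $(a_0,b_0,\ldots,a_i)$, with $a_i\in P$. Then each $q\leq_Qp$ has the same stem, so $p$ is minimal.

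In all the other cases there is $q\leq_Qp$ which is its own stem: either $p$ itself, or $(a_0,b_0,\ldots,a_i,b)$ for some $b$ with $\neg R(a_i,b)$. Each $q^\frown(a,b')$ is then strictly below $q$, so $p$ is not minimal. Moreover, $q^\frown(a,b')$ is minimal if $a\in P$.

This proves (b) and (c). It also shows that $(a,0^\infty)$ is minimal exactly when $a\in P$, which gives (a).\fin

\noindent{\bf Proof of Corollary \ref{class}.} (a) We take $E$ as $\leq_Q$. Every point is $\leq_Q$-minimal, so Lemma \ref{dict}.(a) applies.\medskip

\noindent(b) The set of minimal elements of an analytic quasi-order is ${\bf\Pi}^1_2$. We apply Lemma \ref{pi12}.(a) to a complete ${\bf\Pi}^1_2$ set, and then Lemma \ref{dict}.(a).\medskip

\noindent(c) Suppose that $\cal L$ is such a set of codes, and consider the family in (b). Then $\HH_x$ is $\leq_B$-minimal if and only if it is Borel reducible to a graph coded in $\cal L$. This is a ${\bf\Sigma}^1_2$ condition on $x$, which contradicts (b).\fin

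\noindent{\bf Proof of Corollary \ref{indep}.} We apply Lemma \ref{pi12} to the ${\it\Pi}^1_2$ set of non-constructible elements of $2^\omega$. The tree $S$ can be chosen recursive, and then $\D_{0^\infty}$ is recursive. We put $\HH:=\HH_{0^\infty}$.

If every real is constructible, then $\C(\HH)$ has no minimal element, by Lemmas \ref{pi12}.(b) and \ref{dict}.(b). Otherwise, let $Y$ consist of one point from each equivalence class of $\leq_Q$-minimal elements. By Lemmas \ref{pi12}.(c) and \ref{dict}.(c), $\{\HH_y\mid y\in Y\}$ is an antichain basis.\fin

\noindent{\bf Proof of Corollary \ref{size}.} By Lemma \ref{dict}.(c) and the Borel isomorphism theorem, it suffices to find analytic quasi-orders on uncountable standard Borel spaces, with a greatest element, for which the least size of a basis is $\aleph_1$, resp., $\mathfrak d$.

For $\aleph_1$, declare two linear orders on $\omega$ equivalent if they are isomorphic or both ill-founded, and add one point above all of them. For $\mathfrak d$, use $\omega^\omega$ and put $y\leq_Qx$ if $y(n)\geq x(n)$ for all but finitely many $n$.\fin

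\noindent{\bf Remarks.} (a) Lemma \ref{dict} uses only the statement of Theorem \ref{main}. By Theorem \ref{pairs}, the three corollaries therefore have versions for the inseparable pairs under rectangular reducibility, with the same proofs.\medskip

\noindent(b) The diagonal plays a role in Theorem \ref{pairs}, because $\A_x$ also fails to be potentially closed away from $\Delta$. Indeed, let $C$ be the command built in Lemma \ref{exist} for the empty instruction, and $t':=t0^{l+1-|t|}$, with the notation of that proof. Then $C\cup\{m\}\in\D_x$ whenever $t'\prec s_m$. Let $\theta$ be the map flipping the coordinates in $C$. The map $\mbox{Id}\times\theta$ sends $\G\cap N_{t'}^2$ into $\A_x$. It sends the diagonal outside $\A_x$, since $|C|$ is even. As some elementary block map takes values in $N_{t'}$, Theorem \ref{lec} shows that $\A_x\cap(N_{t'}\times\theta[N_{t'}])$ is not potentially closed. Our proof gives no control over the sets below such pieces. We do not know whether the minimal non-potentially closed sets, as opposed to pairs, can be classified by reals.

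\sect{6 References.}

\noindent[H-K-Lo]\ \ L. A. Harrington, A. S. Kechris and A. Louveau, {\it A Glimm-Effros dichotomy for Borel equivalence relations,} J. Amer. Math. Soc. 3 (1990), 903-928

\noindent[K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory,} Springer-Verlag, 1995

\noindent[K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, {\it Borel chromatic numbers,} Adv. Math. 141 (1999), 1-44

\noindent[L1]\ \ D. Lecomte, {\it On minimal non-potentially closed subsets of the plane,} Topology Appl. 154 (2007), 241-262

\noindent[L2]\ \ D. Lecomte, {\it Acyclicity and reduction,} arXiv:1607.04010

\noindent[L-M]\ \ D. Lecomte and B. D. Miller, {\it Basis theorems for non-potentially closed sets and graphs of uncountable Borel chromatic number,} J. Math. Log. 8 (2008), 121-162

\noindent[L-Z]\ \ D. Lecomte and M. Zelen\'y, {\it Analytic digraphs of uncountable Borel chromatic number under injective definable homomorphism,} arXiv:1811.04738

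\noindent[Lo-R]\ \ A. Louveau and C. Rosendal, {\it Complete analytic equivalence relations,} Trans. Amer. Math. Soc. 357 (2005), 4839-4866

\noindent[Mo]\ \ Y. N. Moschovakis, {\it Descriptive set theory,} North-Holland, 1980

\end{document}
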